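\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FN}{F_N}
\newcommand{\F}{\mathcal F}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\nf}{\mathrm{nf}}
\newcommand{\barcvn}{\overline{\mathrm{cv}}_N}

\title{Finite-state rewriting in $\Out(F_N)$ and the boundary of the complex of free factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that $\Out(F_N)$ and $\Aut(F_N)$ are autostackable: they have regular, prefix-closed normal forms, and any word can be brought to normal form by bounded moves chosen by a finite automaton. This is a substitute for Mosher's automatic structure on mapping class groups. The main tool is a form of peak reduction that never compares lengths. We also show that the infinite normal forms code the boundary of the complex of free factors.
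\end{abstract}

\section{Introduction}

Mosher proved that the mapping class group of a surface is automatic \cite{Mos}. The corresponding statement for the group $\Out(\FN)$ of outer automorphisms of a free group fails when $N\geq 3$, since the Dehn function is exponential \cite{BV95,BV12,HMlip}. The purpose of this note is to show that multiplication in $\Out(\FN)$ is nevertheless governed by a finite automaton, and to relate this automaton to the complex of free factors $\F$.

The structure that we find was introduced by Brittenham, Hermiller and Holt \cite{BHH}. A group is \emph{autostackable} if it has a regular, prefix-closed set of normal forms with the following property. Reading a word from the left, a finite automaton finds the first letter at which the word ceases to be a normal form and prescribes a change of bounded size at that place; repeating this always ends in the normal form. The precise definition is recalled in Section 2. Our main result is:

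\begin{thm}\label{T.Main}
For every $N\geq 2$, the groups $\Out(\FN)$ and $\Aut(\FN)$ are autostackable.
\end{thm}

Now let $N\geq 3$. The complex $\F$ is hyperbolic \cite{BF14}, and Bestvina and Reynolds \cite{BR}, and independently Hamenst\"adt \cite{Ham}, described $\partial\F$ in terms of arational trees. Let $\Omega$ be the compact space of infinite words all of whose prefixes are normal forms for $\Out(\FN)$; it is the space of infinite paths from the initial state of a finite automaton. The prefixes of $\omega\in\Omega$ trace out a path in $\F$, and we let $\Omega_\infty$ be the set of those $\omega$ for which this path is unbounded.

\begin{thm}\label{T.Boundary}
The path of every $\omega\in\Omega_\infty$ converges to a point of $\partial\F$. The resulting map $\Omega_\infty\to\partial\F$ is continuous, closed and surjective, and its fibers are compact.
\end{thm}

Autostackable groups include the groups with a finite complete rewriting system, and those with an asynchronously automatic structure on a prefix-closed set of unique normal forms \cite{BHH}. They also include closed $3$-manifold groups \cite{BHS} and Thompson's group $F$ \cite{CGHJS}. Theorem \ref{T.Main} falls short of the strongest possible analogue of Mosher's theorem: we prove no fellow traveller property, and we do not decide whether $\Out(\FN)$ is asynchronously automatic or has a finite complete rewriting system.

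The closest earlier argument is the peak reduction of Whitehead \cite{Whi2}, Higgins--Lyndon \cite{HL} and McCool \cite{McC}. It also rewrites words in $\Aut(\FN)$ by bounded moves. However, to locate a peak and to choose the move that lowers it, one compares the numbers of occurrences of various subwords, and these numbers are unbounded. We show that it is enough to know \emph{which} subwords occur. The descent that we use is Whitehead's cut vertex lemma \cite{Whi1}, proved by folding as in Heusener--Weidmann \cite{HW}; it is a relative of the sphere surgery used by Hatcher and Vogtmann \cite{HV}. Moving folds past collapses, as in Lemmas \ref{L.Square} and \ref{L.Comb}, is an idea of Handel and Mosher \cite{HM}. Automata that record the turns taken along a sequence of folds appear in the work of Pfaff \cite{Pf}.

Section 2 fixes conventions and states the results that we quote. In Section 3 we study unfoldings of a marked graph and compare two unfoldings of the same rose. This leads in Section 4 to the peak reduction statement, Proposition \ref{P.Peak}. The automaton is built in Section 5, where Theorem \ref{T.Main} is proved. Section 6 contains the proof of Theorem \ref{T.Boundary}, which rests on the duality between arational trees and currents from \cite{BR}.

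\section{Background}

Fix a basis $x_1,\ldots,x_N$ of $\FN$, where $N\geq2$. Graphs are finite and connected and may have vertices of valence two. A bar denotes reversal of an oriented edge or path.

\subsection{Autostackable Groups}

Let $\Gamma$ be a group with a finite symmetric generating set $A\subseteq\Gamma\smallsetminus\{1\}$. The Cayley graph has a directed edge $(g,s)$ from $g$ to $gs$, with label $s$. Given a spanning tree $\mathcal T$, let $\nf(g)$ be the label of the reduced path in $\mathcal T$ from $1$ to $g$. A \emph{bounded flow function} assigns to each directed edge $\epsilon$ a path $\Phi(\epsilon)$ with the same initial and terminal vertices, so that:
\begin{enumerate}
\item[(i)] the lengths of the paths $\Phi(\epsilon)$ are bounded;
\item[(ii)] $\Phi(\epsilon)=\epsilon$ when $\epsilon$ lies in $\mathcal T$;
\item[(iii)] there is no infinite sequence $\epsilon_1,\epsilon_2,\ldots$ of edges outside $\mathcal T$ in which each $\epsilon_{i+1}$ occurs in $\Phi(\epsilon_i)$.
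\end{enumerate}
The group is \emph{autostackable} if $A$, $\mathcal T$ and $\Phi$ can be chosen so that for each $s\in A$ and each word $u$, the language
$$\{\nf(g)\mid \Phi(g,s)\text{ has label }u\}$$
is regular. Only finitely many $u$ occur, so this is the synchronous regularity of the graph of $\Phi$ required in \cite{BHH}. It is shown there that autostackability is equivalent to having a synchronously regular, bounded, convergent prefix-rewriting system. Finitely generated free groups are clearly autostackable, and we will use:

\begin{prop}[\cite{BHJ}]\label{P.Extension}
If $\Gamma'$ is normal in $\Gamma$, and if $\Gamma'$ and $\Gamma/\Gamma'$ are autostackable, then so is $\Gamma$.
\end{prop}

\subsection{Marked Graphs}

A \emph{marked graph} is a graph $G$ with a base vertex $p$ and reduced edge loops $w_1,\ldots,w_N$ at $p$ such that:
\begin{enumerate}
\item[(M1)] the loops form a basis of $\pi_1(G,p)$, and together they cross every edge;
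\item[(M2)] the paths $w_1$, $\bar w_1$, $w_2$ begin with three different oriented edges.
\end{enumerate}
Marked graphs are considered up to isomorphisms that preserve the loops. They have no vertices of valence one. Conversely, in a graph without vertices of valence one, any basis crosses every edge.

This agrees with the usual notion, in which $\pi_1(G)$ is identified with $\FN$ up to conjugation. Indeed, for any vertex $q$ of the universal cover and any $x\neq1$, the segment $[q,xq]$ starts in the direction of the attracting end $x^{\infty}$. So (M2) holds at exactly one vertex of the universal cover, the center of the tripod with ends $x_1^{\infty},x_1^{-\infty},x_2^{\infty}$.

\begin{remark}\label{R.Lift}
Let $G$ be a marked graph, and let $L$ be a based graph without vertices of valence one. Suppose that $L\to G$ is a based homotopy equivalence taking edges to edges, and that each $w_i$ lifts to a loop at the base vertex of $L$. Then the lifts make $L$ a marked graph.
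\end{remark}

The \emph{weight} $m(e)\geq1$ of an edge $e$ is the total number of times that the loops cross $e$, in either direction. The \emph{complexity} of $G$ is
$$c(G)=\sum_e 5^{m(e)}.$$
It drops if an edge is removed, or is replaced by at most four edges of smaller weight.

A \emph{collapse} of $G$ is obtained by contracting the components of a forest and erasing its edges from the loops. In the universal cover, segments project to segments, and segments without a common edge keep this property. Hence a collapse is again a marked graph, and the surviving edges keep their weights.

A \emph{rose} is a marked graph with one vertex. In the \emph{standard rose} $R_0$, each $w_i$ is a single petal. Two distinct roses $G_1,G_2$ are \emph{adjacent} if they are collapses of a marked graph $\Theta$ with two vertices. The graph $\Theta=\Theta(G_1,G_2)$ is unique. To see this, note that $\Theta$ has no vertex of valence two, as otherwise $G_1=G_2$. Its universal cover is therefore determined by the partitions of $\partial\FN$ defined by its edges, and each edge survives in $G_1$ or in $G_2$.

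A \emph{labelled rose} is a rose whose petals are ordered and oriented. We identify labelled roses with elements of $\Out(\FN)$: the petals of $g$ represent $\gamma(x_1),\ldots,\gamma(x_N)$, where $\gamma$ is a lift of $g$ to $\Aut(\FN)$. Left multiplication changes the marking and preserves adjacency. We take for $A$ the set of $s\neq1$ whose underlying rose is equal or adjacent to $R_0$. This set is finite and symmetric, and it generates by Nielsen's theorem. If labelled roses $g,g'$ are related by a chain of marking-preserving maps of graphs, then $g^{-1}g'$ depends only on the maps and the labellings, and not on the marking.

\subsection{The Complex of Free Factors}

The material of this subsection is used only in Section 6; here $N\geq3$. The vertices of $\F$ are the conjugacy classes of non-trivial proper free factors, and edges come from inclusions. For a marked graph $G$, let $\pi(G)\in\F$ be the factor represented by some embedded loop. Up to a uniformly bounded error, $\pi(G)$ is independent of the loop and unchanged by collapses \cite{BF14}.

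Folding paths, not necessarily greedy, project to uniform reparameterized quasi-geodesics in the free splitting complex (\cite{HM}, \cite[Appendix]{BFsub}), and hence in $\F$ by \cite{KR}. We use this in the following form.

\begin{prop}\label{P.Fold}
There is $D=D(N)$ with the following property. Let $H_0\to H_1\to\cdots\to H_n$ be marking-preserving maps of marked graphs that take edges to edges. Assume that at every vertex of every $H_j$ there are two oriented edges with different images in $H_n$. Then each $\pi(H_j)$ lies within $D$ of any geodesic from $\pi(H_0)$ to $\pi(H_n)$.
\end{prop}

Let $\barcvn$ be the closure of unprojectivized Outer space, and let $\ell_T$ be the length function of $T\in\barcvn$. Let $M_N$ be the set of non-zero currents that are projective limits of the counting currents $\eta_\alpha$ of primitive conjugacy classes $\alpha$. Both spaces are projectively compact. Kapovich and Lustig \cite{KL} constructed a continuous pairing $\langle T,\mu\rangle$, homogeneous in both variables, with $\langle T,\eta_\alpha\rangle=\ell_T(\alpha)$.

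A tree in the boundary of Outer space is \emph{arational} if no proper free factor carries a leaf of its dual lamination. In particular, no primitive element is elliptic in an arational tree. We need two results of Bestvina and Reynolds.

\begin{prop}[{\cite[Theorem 4.4 and Proposition 7.5]{BR}}]\label{P.BR}
\leavevmode
\begin{enumerate}
\item[(i)] If $T$ is arational, $U\in\barcvn$, $\mu\in M_N$ and $\langle T,\mu\rangle=\langle U,\mu\rangle=0$, then $U$ is arational.
\item[(ii)] If points $T_n$ of Outer space converge projectively to $T$, and $\pi(T_n)$ converges to a point of $\partial\F$, then $T$ is arational.
\end{enumerate}
\end{prop}

\section{Cuts and Unfoldings}

Let $v$ be a vertex of a marked graph $G$. The \emph{Whitehead graph} $\Wh(v)$ has a vertex for each oriented edge starting at $v$, and one more vertex $*$ if $v=p$. We join $\bar e$ to $e'$ whenever $ee'$ is a subpath of some $w_i$ passing through $v$, and we join $*$ to the first edges of all the $w_i$ and $\bar w_i$. Multiplicities are not recorded. By (M2), the vertex $*$ has at least three neighbors.

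\begin{lemma}\label{L.Connected}
The graph $\Wh(v)$ is connected.
\end{lemma}

\begin{proof}
If not, partition its vertices into two non-empty sets with no edge between them, and split $v$ accordingly into two vertices. The loops lift to the resulting graph and cover it, so it is connected, and it has rank $N-1$. But its fundamental group maps onto $\pi_1(G)$, a contradiction.
\end{proof}

A \emph{cut} of $G$ at $v$ is a pair $(h;B)$, where $h$ is an oriented edge starting at $v$, and where the other vertices of $\Wh(v)$ are partitioned into non-empty sets $B,B^c$ with no edge between them. We regard $(h;B)$ and $(h;B^c)$ as the same cut. Neither part can be $\{*\}$.

A marked graph $K$ is an \emph{unfolding} of $G$ if $G$ is obtained from $K$ by identifying two oriented edges with the same terminal vertex and different initial vertices, and if the quotient map takes the loops of $K$ to the loops of $G$, with no cancellation. The weights of the two edges add up, so $c(K)<c(G)$.

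An unfolding determines a cut: $h$ is the image of the two edges, and the partition records which of the two initial vertices each remaining vertex of $\Wh(v)$ came from. The parts are non-empty since $K$ has no vertex of valence one.

Conversely, a cut $(h;B)$ determines an unfolding $K(h;B)$. Split $v$ into vertices $v_B,v_{B^c}$, and distribute the base vertex and the edge ends other than $h$ according to the partition. Replace $h$ by two copies, one starting at each new vertex. Both end where $h$ ended; if $h$ is a loop, this means the vertex assigned to $\bar h$. Each crossing of $h$ by a loop $w_i$ gives one edge of $\Wh(v)$ at $h$, and the other endpoint of that edge tells us which copy to use. So the loops lift, and Remark \ref{R.Lift} applies.

\begin{lemma}[Whitehead]\label{L.Cut}
A marked graph that is not a subdivision of $R_0$ has a cut.
\end{lemma}

\begin{proof}
Subdivide $R_0$ so that the map $R_0\to G$ reading $w_i$ along the $i$-th petal takes edges to edges. By Stallings \cite{Sta}, it is a composition of folds followed by an immersion. The immersion is surjective on $\pi_1$ and on edges, so it is an isomorphism. The composition is injective on $\pi_1$, so every fold is a homotopy equivalence. By hypothesis there is at least one fold; let $K\to G$ be the last. The images of the petals make $K$ a marked graph and an unfolding of $G$.
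\end{proof}

The next lemma is the heart of the argument. Call two marked graphs \emph{related} if one is a collapse or an unfolding of the other.

\begin{lemma}\label{L.Diamond}
Let $K=K(h;B)$ and $K'=K(h';B')$ be unfoldings of a rose $G$. There is a chain $K=L_0,L_1,\ldots,L_r=K'$ with $r\leq4$, in which consecutive graphs are related, and in which every $L_i$ has at most four vertices and satisfies $c(L_i)<c(G)$. The underlying graphs and the maps between them depend only on the two cuts.
\end{lemma}

\begin{proof}
Let $v$ be the vertex of $G$. There are three cases.

\emph{Case 1: $h=h'$.} The common refinement of the two partitions has at most four non-empty parts. There are no edges between different parts, so none of them is $\{*\}$. Form $L$ by splitting $v$ into one vertex for each part, with one copy of $h$ starting at each. The loops lift as before. At most two folds of copies of $h$ lead from $L$ to $K$, and likewise from $L$ to $K'$. All the graphs involved are marked by Remark \ref{R.Lift}, and they are iterated unfoldings of $G$.

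In the other two cases $h\neq h'$. Replacing $B$ and $B'$ by their complements if necessary, assume that $h'\notin B$ and $h\notin B'$. Every neighbor of a vertex of $B\cap B'$ then lies in
$$(B\cup\{h\})\cap(B'\cup\{h'\})=B\cap B'.$$
By Lemma \ref{L.Connected}, $B\cap B'=\emptyset$. Let $C$ be the set of vertices of $\Wh(v)$ outside $B\cup B'\cup\{h,h'\}$. Each edge of $\Wh(v)$ has both endpoints in exactly one of the sets
\begin{equation}\label{E.Three}
B\cup\{h\},\qquad B'\cup\{h'\},\qquad C\cup\{h,h'\}.
\end{equation}

\emph{Case 2: $h$ and $h'$ lie on different petals.} Form $L$ by splitting $v$ into three vertices $v_B,v_{B'},v_C$, which receive the elements of $B,B',C$. Replace $h$ by two copies starting at $v_B$ and $v_C$, both ending at the vertex assigned to $\bar h$. Likewise replace $h'$ by two copies starting at $v_{B'}$ and $v_C$. There is no vertex of valence one, and the loops lift by \eqref{E.Three}. Folding the copies of $h'$ gives $K$, and folding the copies of $h$ gives $K'$. So $L$ is an unfolding of both.

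\emph{Case 3: $h'=\bar h$.} Subdivide this petal at its midpoint $z$, and apply the construction of Case 2 to its two halves. We obtain a marked graph $L$ with vertices $v_B,v_{B'},v_C,z$. The two copies of either half have positive weights adding up to $m(h)$. Thus the petal has been replaced by four edges of smaller weight, and $c(L)<c(G)$. The two copies of the half corresponding to $h'$ form an embedded arc through $v_{B'},z,v_C$, and collapsing this arc gives $K$. Collapsing the other two copies gives $K'$.
\end{proof}

\section{Peak Reduction Without Counting}

Let $(h;B)$ be a cut of a rose $G$, named so that $\bar h\notin B$. In $K(h;B)$, the copy of $h$ starting at $v_B$ is not a loop. Collapsing it gives a rose $P$ with $c(P)<c(G)$, and we say that $P$ is obtained from $G$ by a \emph{cut move}.

The roses $G$ and $P$ are adjacent. Indeed, let $\Theta$ be obtained from $G$ by inserting an edge $d$ that separates $B\cup\{h\}$ from $B^c$. The loops cross $d$ exactly when they pass between $h$ and $B^c$. Collapsing $d$ gives $G$, and collapsing $h$ gives $P$.

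Let $\mathcal R$ be the graph whose vertices are the roses and whose edges join adjacent roses. An edge given by a cut move is a \emph{cut edge}. The \emph{height} of an edge $\{G_1,G_2\}$ is defined to be
$$
\begin{cases}
\max\{c(G_1),c(G_2)\}&\text{if it is a cut edge,}\\
c(\Theta(G_1,G_2))&\text{otherwise.}
\end{cases}
$$
In either case the height is at most $c(\Theta(G_1,G_2))$.

\begin{lemma}\label{L.Exchange}
Let $H$ be a marked graph with $n$ vertices. Any two roses that are collapses of $H$ are joined in $\mathcal R$ by a path of length less than $n$ whose edges have height at most $c(H)$.
\end{lemma}

\begin{proof}
One spanning tree can be turned into another by at most $n-1$ exchanges of a single edge. If $S,S'$ differ by one exchange, then $H/S$ and $H/S'$ are collapses of the two-vertex graph $H/(S\cap S')$, whose complexity is at most $c(H)$.
\end{proof}

\begin{lemma}\label{L.Square}
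Let $K$ be an unfolding of $H$, and let the rose $G$ be a collapse of $H$. Then either $G$ is a collapse of $K$, or some cut move takes $G$ to a collapse of $K$.
\end{lemma}

\begin{proof}
Write $G=H/S$, and let $S'$ be the preimage of $S$ in $K$. If the folded edge lies in $S$, then $S'$ is a spanning tree and $K/S'=G$. Otherwise $S'$ is a forest with two components, each containing one of the two vertices identified by the fold. Then $K/S'$ is an unfolding of $G$, and the corresponding cut move leads to a collapse of $K/S'$.
\end{proof}

\begin{prop}\label{P.Peak}
There is a constant $C_0$ such that the following hold.
\begin{enumerate}
\item[(i)] If $P$ and $P'$ are obtained from a rose $G$ by cut moves, then they are joined in $\mathcal R$ by a path of length at most $C_0$ whose edges have height less than $c(G)$.
\item[(ii)] If $G_1,G_2$ are adjacent and $\Theta=\Theta(G_1,G_2)$, then they are joined in $\mathcal R$ by a path of length at most $C_0$ whose edges have height less than $c(\Theta)$.
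\end{enumerate}
The underlying graphs and maps that define the path depend only on the two cuts in (i), and only on the collapse maps $\Theta\to G_i$ and a choice of a cut of $\Theta$ in (ii).
\end{prop}

\begin{proof}
For (i), take the chain $L_0,\ldots,L_r$ of Lemma \ref{L.Diamond}, so that $P$ is a collapse of $L_0$ and $P'$ is a collapse of $L_r$. By Lemma \ref{L.Square}, two consecutive graphs in the chain have rose collapses that are equal or joined by a cut edge of height at most $\max_i c(L_i)<c(G)$. Connect these roses using Lemma \ref{L.Exchange}.

For (ii), note that $\Theta$ has two vertices of valence at least three. By Lemma \ref{L.Cut} it has a cut; let $K$ be the unfolding. By Lemma \ref{L.Square}, each $G_i$ either is a collapse of $K$ or is joined to one by a cut edge of height $c(G_i)<c(\Theta)$. Lemma \ref{L.Exchange} joins these two collapses by edges of height at most $c(K)<c(\Theta)$.

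In both constructions the loops $w_i$ were used only to know that the given cuts are cuts. This gives the last statement.
\end{proof}

\section{The Automaton}

\subsection{Types}

To a marked graph $G$ associate the word
$$W(G)=\#_0\,w_1\,\#_1\,w_2\,\#_2\cdots w_N\,\#_N,$$
where the $\#_i$ are new letters, thought of as sitting at the base vertex. Fix $k\geq2$. The \emph{$k$-window} at a position of $W(G)$ is the subword of length $k$ starting there, or the rest of the word if that is shorter. The \emph{$k$-type} $\tau_k(G)$ is the list of distinct $k$-windows, in order of first appearance. For a fixed underlying graph there are finitely many $k$-types. The $k$-type determines the Whitehead graphs, the first and last edges of each $w_i$, and the order in which the oriented edges first appear.

We will use the following observation. Suppose that one sequence is obtained from another by replacing each term by a string, possibly empty, that depends only on that term. Then the list of first appearances in the new sequence is determined by the list of first appearances in the old one.

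\begin{lemma}\label{L.Types}
In each of the following, fix the underlying graphs and the map.
\begin{enumerate}
\item[(i)] If a two-vertex graph $\Theta$ collapses to a rose $G$, then $\tau_k(G)$ determines $\tau_k(\Theta)$.
\item[(ii)] In the same situation, $\tau_{2k}(\Theta)$ determines $\tau_k(G)$.
\item[(iii)] Suppose that $K\to G$ identifies two edges with the same terminal vertex and different initial vertices. Then $\tau_k(K)$ determines whether this map exhibits $K$ as an unfolding, and if so, it determines $\tau_k(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d$ be the collapsed edge in (i). The base vertex of $\Theta$ is the vertex that receives at least two of the three oriented edges in (M2), so it is determined by $\tau_k(G)$. Once it is known, $W(\Theta)$ is obtained from $W(G)$ by inserting $d$, $\bar d$ or nothing between consecutive letters, according to a rule that depends only on those two letters. Consider a $k$-window of $W(\Theta)$ starting at the $i$-th old letter or at the letter inserted after it. It involves only old letters in positions $i,\ldots,i+k-1$ and letters inserted between these. So the observation applies to the sequences of $k$-windows.

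For (ii), $W(G)$ is obtained by erasing $d$ and $\bar d$. No two erased letters are consecutive, since $d$ is not a loop and the $w_i$ are reduced. So each $k$-window of $W(G)$ is determined by the $2k$-window of $W(\Theta)$ starting at the same letter.

For (iii), the images of the loops must be reduced and satisfy (M2), and both conditions can be read from the windows. When they hold, $W(G)$ is the image of $W(K)$, letter by letter.
\end{proof}

Combining (i) and (ii) gives:

\begin{cor}\label{C.Neighbor}
For $s\in A$, the type $\tau_k(gs)$ is determined by $s$ and $\tau_{2k}(g)$.
\end{cor}

The loss from $2k$ to $k$ prevents us from following types along arbitrary paths with finite memory. There is no loss in (i) or (iii), and normal forms will use only those two operations.

\subsection{Normal Forms}

Call a labelled rose \emph{preferred} if its petals are ordered and oriented according to their first appearance in $W$. Each rose has exactly one preferred labelling, and that of $R_0$ is $1\in\Out(\FN)$. For each graph that occurs as the Whitehead graph of a labelled rose and admits a cut, fix one cut.

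Define the \emph{parent} of $g\neq1$ as follows. If $g$ is not preferred, its parent is the preferred labelling of the same rose. If $g$ is preferred, apply the cut move given by the fixed cut, which exists by Lemma \ref{L.Cut}, and take the preferred labelling of the result. Since cut moves lower complexity, passing repeatedly to the parent leads to $1$. So the edges joining elements to their parents form a spanning tree $\mathcal T$ of the Cayley graph.

\begin{prop}\label{P.Regular}
For every $k\geq2$ and every $k$-type $\tau$, the language $\{\nf(g)\mid\tau_k(g)=\tau\}$ is regular.
\end{prop}

\begin{proof}
We claim that $s\in A$ and $\tau_k(g)$ determine whether $g$ is the parent of $gs$, and that when it is, they determine $\tau_k(gs)$. The $k$-types are then the states of a deterministic automaton that reads exactly the normal forms, and that is in state $\tau_k(g)$ after reading $\nf(g)$.

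A parent is preferred, and $\tau_k(g)$ shows whether $g$ is preferred, so assume that it is. If $s$ is a relabelling, then $g$ is the parent of $gs$, and $\tau_k(gs)$ is obtained by renaming letters.

Otherwise, consider the finitely many ways to expand the rose $g$ to a two-vertex graph $K$, to fold two edges of $K$ so as to obtain a one-vertex graph, and to label its petals, such that the total effect is right multiplication by $s$. If $g$ is the parent of $gs$, then for one of these $K$ is an unfolding of $gs$. By Lemma \ref{L.Types}(i) and (iii), $\tau_k(g)$ decides whether such a $K$ exists, and if so it determines $\tau_k(gs)$. From this type we see whether $gs$ is preferred and what its fixed cut is. The cut determines, independently of the marking, whether the cut move undoes $s$ up to relabelling. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.Main}]
We define $\Phi$ on an edge $\epsilon=(g,s)$ outside $\mathcal T$. A path in $\mathcal R$ is lifted to the Cayley graph by labelling its roses, and trivial steps are omitted.
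\begin{enumerate}
\item[(a)] Suppose that $s$ is a relabelling. Let $\Phi(\epsilon)$ pass through the preferred labelling. This path lies in $\mathcal T$.
\item[(b)] Suppose that $\epsilon$ lies over a cut edge, given by a cut move from $G$ to $P'$. If $\epsilon$ starts over $G$, let $\Phi(\epsilon)$ go to the preferred labelling of $G$, and then along $\mathcal T$ to its parent, which lies over a rose $P$. Continue along a lift of the path from $P$ to $P'$ in Proposition \ref{P.Peak}(i), and finish with a relabelling. If $\epsilon$ ends over $G$, reverse the path assigned to the reverse of $\epsilon$.
\item[(c)] Suppose that $\epsilon$ lies over any other edge of $\mathcal R$. Let $\Phi(\epsilon)$ be a lift of the path in Proposition \ref{P.Peak}(ii), followed by a relabelling.
\end{enumerate}
These paths have bounded length. In (b) and (c), every edge of $\Phi(\epsilon)$ outside $\mathcal T$ is a relabelling or lies over an edge of smaller height than the edge under $\epsilon$. Heights are positive integers, so $\Phi$ is a bounded flow function.

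Whether $\epsilon$ lies in $\mathcal T$, which case applies, and all the cuts and preferred labellings that are used can be read from the following data: the letter $s$, the $2$-types of the elements $gu$ for words $u$ of length at most three, and in case (c) the $2$-type of $\Theta$. By Lemma \ref{L.Types}(i) and Corollary \ref{C.Neighbor}, these data are determined by $s$ and $\tau_{16}(g)$. By the last statement of Proposition \ref{P.Peak}, we may therefore make all choices so that the label of $\Phi(g,s)$ depends only on $s$ and $\tau_{16}(g)$. Each language in the definition of autostackability is then a finite union of languages from Proposition \ref{P.Regular}.

Thus $\Out(\FN)$ is autostackable. Since $\Aut(\FN)$ is an extension of $\FN$ by $\Out(\FN)$, Proposition \ref{P.Extension} completes the proof.
\end{proof}

\section{Infinite Normal Forms and the Boundary}

From now on $N\geq3$. Along a normal form, expansions alternate with folds. We first replace this by a sequence consisting of folds only.

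\begin{lemma}\label{L.Comb}
Let $R_0=G_0,G_1,\ldots,G_n$ be the distinct roses visited by a normal form, in order. There are marked graphs $H_j$ collapsing to $G_j$, with $H_n=G_n$, and maps $H_{j-1}\to H_j$ that take edges to edges and take the loops to the loops with no cancellation.
\end{lemma}

\begin{proof}
Suppose that $H_j$ is constructed, with $G_j=H_j/S$. The rose $G_{j-1}$ is a collapse of an unfolding $K=K(h;B)$ of $G_j$. Each vertex of the Whitehead graph of $G_j$ is attached at a point of $S$, with $*$ attached at the base vertex. Let $S_B$ and $S_{B^c}$ be the subtrees of $S$ spanned by the attaching points of $B\cup\{h\}$ and of $B^c\cup\{h\}$. Form $H_{j-1}$ from $K$ by replacing its two vertices by disjoint copies of these trees.

There is a natural map $H_{j-1}\to H_j$ that takes edges to edges. It is a homotopy equivalence, since collapsing the trees turns it into the fold $K\to G_j$. Each passage of a loop through $S$ connects two elements of $B\cup\{h\}$ or two elements of $B^c\cup\{h\}$, so the loops lift. Each leaf of the two trees is the attaching point of an edge, or else is the base vertex, which has valence at least three by (M2). So Remark \ref{R.Lift} applies.
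\end{proof}

Every vertex of $H_j$ is either the base vertex or is passed through by a loop. Hence Proposition \ref{P.Fold} applies, and after enlarging $D$ we get:

\begin{cor}\label{C.Geodesic}
If $\nf(g)$ is a prefix of $\nf(g')$, then $\pi(g)$ lies within $D$ of any geodesic from $\pi(1)$ to $\pi(g')$.
\end{cor}

Give the edges of a rose $G$ length one, and set
$$L(G)=\sum_i|w_i|,\qquad M(G)=\max\{\ell_G(x_i),\ \ell_G(x_ix_j)\mid i\neq j\}.$$

\begin{lemma}\label{L.Size}
We have $L(G)\leq 11N\,M(G)$.
\end{lemma}

\begin{proof}
Write $M=M(G)$, and let $A_i$ be the axis of $x_i$ in the universal cover. If $A_i$ and $A_j$ are disjoint, then $\ell_G(x_ix_j)\geq2d(A_i,A_j)$. So the $M$-neighborhoods of the axes meet pairwise, and hence have a common point $q$. The intersection $A_1\cap A_2$ has length at most $2M$, since otherwise a commutator of $x_1^{\pm1}$ and $x_2^{\pm1}$ would fix a point. The set of points within $M$ of both $A_1$ and $A_2$ therefore has diameter at most $4M$. It contains $q$. It also contains the base vertex $\tilde p$, which is the projection of $x_2^\infty$ to $A_1$. Thus $d(\tilde p,A_i)\leq5M$, and $|w_i|=\ell_G(x_i)+2d(\tilde p,A_i)\leq11M$.
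\end{proof}

The next lemma is proved by the argument of Kobayashi and Luo, as adapted in \cite[Corollary 4.6]{BR}.

\begin{lemma}\label{L.Luo}
Let $T$ be arational, and let $\alpha_j$ be distinct primitive conjugacy classes with $\sup_j\ell_T(\alpha_j)<\infty$. Then the factors $\langle\alpha_j\rangle$ form an unbounded subset of $\F$.
\end{lemma}

\begin{proof}
Suppose not. Then for some $r\geq1$ there are primitive classes $\alpha_j=\alpha_j^0,\alpha_j^1,\ldots,\alpha_j^r=x_1$ such that $\alpha_j^{i-1}$ and $\alpha_j^i$ are conjugate into a common proper free factor. Let $T_j^i$ be a free splitting in which this factor is elliptic. After a subsequence, the trees $T_j^i$ converge projectively to $T^i$, and the counting currents of the $\alpha_j^i$ converge projectively to $\mu^i\in M_N$. By continuity,
$$\langle T^i,\mu^{i-1}\rangle=\langle T^i,\mu^i\rangle=0.$$
The word lengths of the $\alpha_j$ tend to infinity, so also $\langle T,\mu^0\rangle=0$. Proposition \ref{P.BR}(i) shows in turn that $T^1,\ldots,T^r$ are arational. But $x_1$ is elliptic in $T^r$, a contradiction.
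\end{proof}

Since $\F$ is not locally finite, a limit of long paths in the automaton could a priori stay in a bounded part of $\F$. The following shows that this does not happen when the endpoints of the paths converge to $\partial\F$.

\begin{prop}\label{P.Limit}
Suppose that $\pi(g_n)\to\xi\in\partial\F$, and that the words $\nf(g_n)$ converge to $\omega\in\Omega$. Then $\omega\in\Omega_\infty$.
\end{prop}

\begin{proof}
Let $T_n$ be the universal cover of the rose $g_n$, scaled by $1/M(g_n)$. Pass to a projectively convergent subsequence. By Serre's lemma, the elements $x_i$ and $x_ix_j$ are not all elliptic in the limit, so the $T_n$ themselves converge to some $T\in\barcvn$. This tree is arational by Proposition \ref{P.BR}(ii).

Let $g$ be represented by a prefix of $\omega$, and let $\alpha$ be one of the primitive classes $g(x_i)$ or $g(x_ix_j)$, $i\neq j$. For large $n$, the word $\nf(g)$ is a prefix of $\nf(g_n)$. Lemma \ref{L.Comb} gives a graph $H$ that collapses to $g$ and maps to $g_n$, taking edges to edges. The loops of $H$ have total length $L(g_n)$ and cross every edge, so $H$ has at most $L(g_n)$ edges. The class $\alpha$ has a representative in $H$ crossing each edge at most twice. Hence $\ell_{T_n}(\alpha)\leq22N$ by Lemma \ref{L.Size}, and so $\ell_T(\alpha)\leq22N$.

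The prefixes of $\omega$ represent infinitely many elements $g$. By Lemma \ref{L.Size} applied to their inverses, the classes $\alpha$ have unbounded word length, so there are infinitely many of them. Each $\langle\alpha\rangle$ is at bounded distance from the corresponding $\pi(g)$, and Lemma \ref{L.Luo} finishes the proof.
\end{proof}

We can now prove the second theorem.

\begin{proof}[Proof of Theorem \ref{T.Boundary}]
Base all Gromov products at $\pi(1)$. Let $\omega\in\Omega_\infty$, and let $y_j\in\F$ be the projection of its prefix of length $j$. By Corollary \ref{C.Geodesic},
\begin{equation}\label{E.Product}
(y_j,\pi(g))\geq d(\pi(1),y_j)-D
\end{equation}
whenever $\nf(g)$ begins with this prefix. Apply this first to longer prefixes of $\omega$. Since the $y_j$ are unbounded, they converge to a point $\partial(\omega)\in\partial\F$. Applying \eqref{E.Product} to prefixes of words close to $\omega$ shows that $\partial$ is continuous. It also shows that $\partial(\omega)=\xi$ in the situation of Proposition \ref{P.Limit}.

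Given $\xi\in\partial\F$, choose $g_n$ with $\pi(g_n)\to\xi$; this is possible since the projections of roses are coarsely dense. The lengths of the words $\nf(g_n)$ tend to infinity, so a subsequence converges to a point of $\Omega$. By Proposition \ref{P.Limit}, $\partial$ is surjective.

Finally, suppose that $\omega_n\in\Omega_\infty$ and $\partial(\omega_n)\to\xi$. After a subsequence, $\omega_n\to\omega\in\Omega$. Choose a prefix $g_n$ of $\omega_n$, of length at least $n$, so long that $\pi(g_n)\to\xi$. Then $\omega\in\Omega_\infty$ and $\partial(\omega)=\xi$. Thus every sequence in $\Omega_\infty$ whose image converges has a convergent subsequence. Both spaces are metrizable, so $\partial$ is closed and has compact fibers.
\end{proof}

\end{document}
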